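# Memory, friction and instability of a tracer tied to active particles by anharmonic springs

Claude

*Autonomous unpublished manuscript*

## Abstract

We study an inertial tracer tied to $N$ passive or active particles by convex springs of arbitrary shape and strength. For harmonic springs the environment can be integrated out exactly, and the resulting friction does not depend on the activity. We remove this restriction on the springs without assuming weak coupling or a separation of time scales. For a tracer mass proportional to $N$, we derive a generalized Langevin equation and prove that it reproduces the trajectories with an optimal error of order $1/N$. We then determine which memory kernels can occur. Every kernel is positive and decreasing, with total weight equal to the bare friction $\gamma$, and run-and-tumble environments approximate every function with these properties. The frequency-dependent friction can therefore be negative, with the sharp lower bound $-0.2172\ldots\gamma$. The harmonic spring is the only one whose friction stays positive in every environment. Negative friction makes a free tracer unstable for a range of masses, and its velocity then grows from order $N^{-1/2}$ to order one in a time of order $\ln N$. The long-time mobility and diffusion constant are independent of the spring for every $N$.

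## 1. Introduction

A particle in an equilibrium environment feels a friction and a noise that are tied together by the fluctuation-dissipation relation (FDR) [1]. For a linearly coupled bath of oscillators, both can be obtained by eliminating the bath, which leaves a generalized Langevin equation (GLE) [2]. Out of equilibrium there is no such general relation, and friction and noise must be derived separately.

Santra [3] did this exactly for a tracer attached to active particles by harmonic springs, and left anharmonic couplings open. Exact treatments have since covered interacting [4] and non-reciprocal [5] environments, again with linear forces. In such models the activity enters the noise and leaves the memory kernel unchanged. Nonlinear couplings have mostly been treated at weak coupling [6–8] or for a slow tracer [9,10]. These studies found negative friction for localized or periodic potentials, including at finite frequency and with an oscillatory instability [8]. Pei and Maes [10] contrasted this with the harmonic model and pointed to persistent currents as a possible cause. The response of a confined active particle has been computed for particular potentials [11,12]. A recent preprint [13] uses the frequency-dependent response of a nonlinear bath to prove a cooling criterion for a probe of finite mass.

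In this paper we treat the model of [3] with general convex springs and general stationary noise. We obtain:

- a GLE with proved error bounds, at any coupling strength and persistence time;
- a complete description of the possible kernels, up to approximation, and the optimal lower bound on the friction;
- a proof that the absence of negative friction in [3] characterizes the harmonic spring;
- a necessary and sufficient condition for tracers of all masses to be stable.

The identification of the kernel with a linear response of the pinned bath is standard [6,10]. So is the idea that many independent bath particles produce a mean-field memory and a Gaussian noise [14,15]. To our knowledge, the error bounds and the other three results are new. All of them are derived analytically.

Section 2 defines the model and derives the GLE. Section 3 studies the kernel and the second FDR. Section 4 treats response and stability, and Section 5 the mean squared velocity and displacement. We conclude in Section 6. The longer proofs are in the appendices.

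## 2. Model

A tracer of mass $M=Nm$ at position $x$ is attached to $N$ overdamped particles at positions $y_i$ on the line:

$$M\ddot x=\sum_{i=1}^N U'(y_i-x)+Nf(t),\qquad \dot y_i=-F(y_i-x)+\zeta_i(t),\qquad F=\frac{U'}{\gamma}. \tag{1}$$

Here $f$ is a deterministic external force per particle. With $M\propto N$, the inertial time $m/\gamma$ stays comparable to the time scales of the environment. We assume that $U\in C^3$, that $U(0)=U'(0)=0$, and that

$$0<\lambda_-\le F'\le\lambda_+,\qquad |F''|\le K. \tag{2}$$

None of these constants need be small. The harmonic spring is $F(r)=\lambda r$, with $\lambda=k/\gamma$.

The $\zeta_i$ are independent copies of one noise. In a passive environment it is white, with strength $2D$ and $k_BT=\gamma D$. In an active environment it is any nonzero stationary process with zero mean and finite moments of all orders. This includes active Ornstein–Uhlenbeck particles, active Brownian particles and run-and-tumble particles (RTPs). For an RTP, $\zeta=\pm v_0$ flips at rate $\alpha/2$, so that $\langle\zeta(t)\zeta(0)\rangle=v_0^2e^{-\alpha|t|}$.

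We write an overbar for the average over $i$, $*$ for convolution on $[0,t]$, and $\|Y\|_p=\langle|Y|^p\rangle^{1/p}$.

Suppose first that the tracer is pinned at the origin. Each particle then obeys

$$\dot\rho_i=-F(\rho_i)+\zeta_i. \tag{3}$$

Two solutions with the same noise approach each other at a rate of at least $\lambda_-$. Starting in the remote past therefore gives a unique stationary solution, and it has all moments (Appendix A.1). Stationarity implies $\langle F(\rho)\rangle=0$.

We release the tracer at $t=0$ with $x=v=0$, where $v=\dot x$, and with $y_i(0)=\rho_i(0)$. The deviations $\delta_i=y_i-x-\rho_i$ start at zero and satisfy

$$\dot\delta_i=-[F(\rho_i+\delta_i)-F(\rho_i)]-v,\qquad m\dot v=\gamma\,\overline{[F(\rho+\delta)-F(\rho)]}+\Omega+f, \tag{4}$$

where $\Omega(t)=\overline{U'(\rho(t))}$ is the force per particle on the pinned tracer. Define

$$\lambda_i(t)=F'(\rho_i(t)),\qquad S_i(t,s)=\exp\Big(-\int_s^t\lambda_i(u)\,du\Big).$$

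The bracket in (4) equals $\lambda_i\delta_i+q_i$ with $|q_i|\le K\delta_i^2/2$. Hence

$$\delta_i(t)=-\int_0^tS_i(t,s)\,[v(s)+q_i(s)]\,ds. \tag{5}$$

Substituting in (4) gives the exact equation

$$m\dot v=-\int_0^t\Gamma(t-s)v(s)\,ds+\Omega(t)+f(t)+E(t),\qquad \Gamma(t)=\gamma\langle\lambda(t)S(t,0)\rangle. \tag{6}$$

The remainder is

$$E(t)=Q(t)-\int_0^t\Delta(t,s)v(s)\,ds,$$

$$\Delta(t,s)=\gamma\,\overline{\lambda(t)S(t,s)}-\Gamma(t-s),\qquad Q(t)=\gamma\,\overline{\Big[q(t)-\lambda(t)\int_0^tS(t,s)q(s)\,ds\Big]}.$$

For harmonic springs $E=0$ and $\Gamma(t)=ke^{-\lambda t}$, which is the GLE of [3] with its noise in the stationary state.

Let $X$ and $V=\dot X$ solve (6) with $E$ dropped and the same initial data. Then

$$V=G*(\Omega+f),\qquad v-V=G*E,\qquad \hat G(s)=\frac1{\Phi(s)},\qquad \Phi(s)=ms+\hat\Gamma(s), \tag{7}$$

where a hat denotes the Laplace transform. We call $m$ *stable* if $\Phi$ has no zero in $\mathrm{Re}\,s\ge0$, and *unstable* if it has a zero in $\mathrm{Re}\,s>0$.

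**Result 1.** *Let $|f|\le N^{-1/2}$ and $p\ge2$. There is a constant $c$, independent of $N$ and $t$, such that*

$$\|v(t)\|_p\le cN^{-1/2},\qquad \|v(t)-V(t)\|_p+\|x(t)-X(t)\|_p\le \frac cN \tag{8}$$

*in each of the following cases:*

*(i) on any fixed time interval, for every $m$;*

*(ii) for $t\le N^n$ with any fixed $n$, if $m$ is stable;*

*(iii) for all $t\ge0$, if $m>m_*=\gamma(\lambda_-^{-1/2}-\lambda_+^{-1/2})^2$. All such masses are stable.*

*The order $1/N$ cannot be improved unless $U''(\rho)$ is almost surely constant.*

The proof is in Appendix A. The error in the position does not accumulate with time. For $f=0$, $\sqrt N\,V$ is a normalized sum of independent processes and is Gaussian in the limit.

If $|\zeta|\le v_0$, then $\rho$ stays in the interval $|F|\le v_0$. A quartic or finitely extensible spring can then be altered outside a neighbourhood of this interval so that (2) holds. This changes neither $\Gamma$ nor $\Omega$. Since $|\delta_i|\le\sup|v|/\lambda_-$, it also leaves the motion unchanged as long as $|v|$ stays below a fixed constant. In case (ii) that holds with probability tending to one (Appendix A.3).

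## 3. Dissipation kernel and second fluctuation-dissipation relation

Let $R(t)=\langle S(t,0)\rangle$, the response of a pinned particle to a small displacement. Then $\Gamma=-\gamma R'$. By stationarity, $\Gamma(t)=\gamma\langle\lambda(0)S(0,-t)\rangle$, and this can be differentiated once more. We obtain

$$0<\Gamma(t)\le\gamma\lambda_+e^{-\lambda_-t},\qquad \int_0^\infty\Gamma\,dt=\gamma,\qquad -\frac{\Gamma'(t)}\gamma=h(t)\equiv\langle\lambda(0)\lambda(t)S(t,0)\rangle>0. \tag{9}$$

Thus $\Gamma/\gamma$ is the density of the waiting time to the next event of a Poisson process with random intensity $\lambda(t)$. Its monotonicity is a familiar property of stationary point processes [16].

Put $\tilde\Gamma(\omega)=\hat\Gamma(-i\omega)$. Its real part is the friction at frequency $\omega$. Integration by parts gives, for $\omega>0$,

$$\mathrm{Re}\,\tilde\Gamma=\frac\gamma\omega\int_0^\infty h(t)\sin\omega t\,dt,\qquad \mathrm{Im}\,\tilde\Gamma=\frac\gamma\omega\int_0^\infty h(t)(1-\cos\omega t)\,dt>0. \tag{10}$$

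Since $\int_0^\infty th(t)\,dt=1$, the friction is $\gamma$ times an average of $\sin(\omega t)/(\omega t)$. Therefore

$$\mathrm{Re}\,\tilde\Gamma(\omega)\ge\gamma\min_z\frac{\sin z}z=-0.2172\ldots\gamma. \tag{11}$$

The noise correlation is $C(t)=N\langle\Omega(t)\Omega(0)\rangle=\langle U'(\rho(t))U'(\rho(0))\rangle$. We denote its Fourier transform by $\tilde C(\omega)$. If it has no density, $\tilde C\,d\omega$ stands for the spectral measure.

### 3.1 Medium of Brownian particles

Let $\phi_t(r)$ be the mean of $U'(\rho(t))$ given $\rho(0)=r$. Because $\partial\rho(t)/\partial\rho(0)=S(t,0)$, we have $\Gamma(t)=\langle\phi_t'(\rho)\rangle$. The law of $\rho$ is proportional to $e^{-U/k_BT}$, so an integration by parts gives

$$C(t)=k_BT\,\Gamma(t),\qquad t\ge0. \tag{12}$$

This is the equilibrium FDR, for every spring. The process $\rho$ is reversible, so $C$ is a positive mixture of decaying exponentials. The friction is then positive at all frequencies.

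### 3.2 Medium of active particles

For harmonic springs the friction is $\gamma\lambda^2/(\lambda^2+\omega^2)$, whatever the noise. With anharmonic springs, even the simplest active particles produce essentially every kernel allowed by (9). Let $\mathcal K$ be the set of nonnegative, nonincreasing functions on $(0,\infty)$ with integral $\gamma$.

**Result 2.** *Every kernel belongs to $\mathcal K$. Conversely, fix $v_0>0$. For every $\Gamma_0\in\mathcal K$ and $\epsilon>0$, there are an even spring satisfying (2) and a tumbling rate such that the RTP kernel obeys $\int_0^\infty|\Gamma-\Gamma_0|\,dt<\epsilon$. In particular, the bound (11) is optimal, already for RTPs.*

The converse is proved in Appendix B. For the last assertion, take $\Gamma_0$ constant on $(0,\tau)$ and zero afterwards. Its friction is $\gamma\sin(\omega\tau)/(\omega\tau)$, and $|\tilde\Gamma-\tilde\Gamma_0|<\epsilon$ at all frequencies.

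The springs in Result 2 are specially designed. Negative friction, however, requires no special spring. Consider chiral active Brownian particles, with $\zeta=v_0\cos\theta$ and an angle $\theta$ that rotates at rate $\nu$ and diffuses with constant $D_r$.

**Result 3.** *For every anharmonic spring satisfying (2), there are $v_0$, $\nu$ and $D_r>0$ such that $\mathrm{Re}\,\tilde\Gamma(\omega)<0$ at some $\omega$. For RTPs, negative friction occurs for springs with $\lambda_+/\lambda_-$ arbitrarily close to one.*

The proof is in Appendix C. As an example, take $U=kr^2/2+k_4r^4/4$, $D_r=0$ and $v_0=A\nu$. At $\omega=2\nu-(k+3k_4A^2/2)/\gamma$, equation (C2) gives

$$\omega\,\mathrm{Re}\,\tilde\Gamma(\omega)\longrightarrow-\frac{9k_4^2A^4}{16(2k+3k_4A^2)}\qquad(\nu\to\infty).$$

The particles here are bound and carry no mean current, and the zero-frequency friction is exactly $\gamma$. The mechanism is parametric pumping by the fluctuating stiffness.

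To see this, suppose $|\zeta|\le v_0$ and set $z(t)=\int_0^\infty e^{i\omega s}S(t,t-s)\,ds$. Then $\tilde\Gamma=\gamma\langle\lambda z\rangle$ and $\dot z=1+(i\omega-\lambda)z$. The stationary mean of $d(\lambda|z|^2)/dt$ vanishes, which gives

$$\mathrm{Re}\,\tilde\Gamma(\omega)=\gamma\big\langle(\lambda^2-\dot\lambda/2)\,|z|^2\big\rangle. \tag{13}$$

Only an increasing stiffness can make this negative. Since $|\dot\rho|\le2v_0$, the friction is positive at all frequencies whenever

$$\gamma v_0|U'''(r)|<U''(r)^2\qquad\text{for all } r \text{ with }|U'(r)|\le\gamma v_0. \tag{14}$$

For the quartic spring, (14) holds if $\gamma v_0k_4^{1/2}<\tfrac89k^{3/2}$.

For integrable $C$, the modified FDR can be written with a frequency-dependent temperature,

$$\tilde C(\omega)=2k_BT(\omega)\,\mathrm{Re}\,\tilde\Gamma(\omega). \tag{15}$$

Let $D_{\rm eff}$ be the diffusion constant of a free particle, which is $v_0^2/\alpha$ for exponential correlations. Integrating (3) in time shows that $\tilde C(0)=2\gamma^2D_{\rm eff}$. Hence $k_BT(0)=\gamma D_{\rm eff}$ for every spring.

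For harmonic springs and exponential correlations, $T(\omega)=T(0)\,\alpha^2/(\alpha^2+\omega^2)$, as follows from [3]. In the situations of Result 3, no positive function $T(\omega)$ satisfies (15), because $\tilde C\ge0$.

## 4. Linear fluctuation-response formulas

For a stable mass, (7) and (8) give $\langle v\rangle=G*f+O(1/N)$. The velocity response and the stationary spectrum $\tilde C_v$ of $\sqrt N\,V$ are

$$\tilde G(\omega)=\frac1{\tilde\Gamma(\omega)-im\omega},\qquad \tilde C_v=|\tilde G|^2\,\tilde C=2k_BT(\omega)\,\mathrm{Re}\,\tilde G. \tag{16}$$

The last form uses $\mathrm{Re}\,\tilde G=|\tilde G|^2\,\mathrm{Re}\,\tilde\Gamma$ and applies wherever the friction is nonzero. Unlike in the harmonic model, the response depends on the activity.

It remains to decide which masses are stable. Suppose that $\mathrm{Re}\,\tilde\Gamma>0$ at all frequencies. The function $\mathrm{Re}\,\hat\Gamma$ is harmonic in the right half-plane and vanishes at infinity, so it is positive there. Then $\mathrm{Re}\,\Phi>0$, and every mass is stable.

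### 4.1 Passive environment

By Section 3.1 the friction is positive, so every mass is stable. Equation (16) holds with $T(\omega)=T$, which is the equilibrium fluctuation-response relation.

### 4.2 Active environment

The zeros of $\Phi$ solve $\mathcal M(s)=m$, where $\mathcal M(s)=-\hat\Gamma(s)/s$. On the imaginary axis,

$$\mathcal M(-i\omega)=\frac{\mathrm{Im}\,\tilde\Gamma(\omega)-i\,\mathrm{Re}\,\tilde\Gamma(\omega)}\omega,$$

and the real part is positive by (10). If the friction vanishes at $\omega_c$, the mass $m_c=\mathrm{Im}\,\tilde\Gamma(\omega_c)/\omega_c$ is therefore not stable.

Now suppose that the friction is negative at some $\omega_2>0$. It is positive at a small $\omega_1>0$, since $\tilde\Gamma(0)=\gamma$. For small $\sigma>0$, consider the segment $s=\sigma-i\omega$ with $\omega_1\le\omega\le\omega_2$. By continuity, $\mathrm{Re}\,\mathcal M>0$ on this segment, while $\mathrm{Im}\,\mathcal M$ changes sign along it. So $\mathcal M$ takes a positive real value in $\mathrm{Re}\,s>0$. By the open mapping theorem, it takes an open interval of such values there.

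This proves the first two statements below. The third is proved in Appendix D.

**Result 4.** *All masses are stable if and only if $\mathrm{Re}\,\tilde\Gamma(\omega)>0$ for all $\omega$. If the friction is negative at some frequency, there is an open interval of unstable masses.*

*Let $m$ be unstable, let $f=0$, and let $\sigma>0$ be the largest real part of a zero of $\Phi$. For every $\eta>0$ there is a $v_*>0$, independent of $N$, with the following property. For all large $N$, with probability at least $1-\eta$, the true speed $|v|$ exceeds $v_*$ at some time $t\le(\ln N)/(2\sigma)$.*

The instability is oscillatory, because $\Phi(s)>0$ for real $s\ge0$. By Result 1(iii), it is confined to $m\le m_*$. The kinetic energy $Mv^2/2$ of an unstable tracer reaches order $N$, whereas that of a stable tracer is of order one.

## 5. Mean squared velocity and displacement

Let $m$ be stable and $f=0$. Write $\Delta_v=v(t_0+t)-v(t_0)$ and $\Delta_x=x(t_0+t)-x(t_0)$. From (16),

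$$N\langle\Delta_v^2\rangle\simeq\frac2\pi\int_0^\infty\frac{(1-\cos\omega t)\,\tilde C(\omega)}{|\tilde\Gamma(\omega)-im\omega|^2}\,d\omega,\qquad N\langle\Delta_x^2\rangle\simeq\frac2\pi\int_0^\infty\frac{(1-\cos\omega t)\,\tilde C(\omega)}{\omega^2|\tilde\Gamma(\omega)-im\omega|^2}\,d\omega. \tag{17}$$

By (8), the square roots of the two sides differ by $O(N^{-1/2}+e^{-\mu t_0})$, where $\mu$ is the decay rate of $G$. This is uniform over the time range of Result 1. For harmonic springs, (17) reduces to the formulas of [3].

### 5.1 Passive environment

Equations (12) and (16) give $M\langle v^2\rangle\to mk_BT\,G(0)=k_BT$. Equipartition holds for every spring.

### 5.2 Active environment

In the same limit,

$$M\langle v^2\rangle\to\frac m\pi\int_0^\infty|\tilde G|^2\,\tilde C\,d\omega. \tag{18}$$

For harmonic springs and exponential correlations, this is an average of $k_BT(\omega)$ with positive weights, so it never exceeds $\gamma D_{\rm eff}$.

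Anharmonic springs need not obey this bound. Let $m\to m_c$ through stable masses, and suppose that $\tilde C$ is continuous and positive at $\omega_c$. Since $|\tilde\Gamma(\omega)-im_c\omega|=O(|\omega-\omega_c|)$, Fatou's lemma shows that (18) diverges.

### 5.3 Discussion

The long-time motion is insensitive to these effects. By (4), the quantity $\Pi=mv+\gamma\bar\delta$ obeys $\dot\Pi=\Omega+f-\gamma v$. Thus

$$\gamma x(t)=\int_0^t(\Omega+f)\,ds-\Pi(t). \tag{19}$$

Appendix A.2 shows that the moments of $\Pi$ are bounded in time for every $m$ and $N$. For a constant force of any size, (3) and (19) then give

$$x(t)=\frac{ft}\gamma+\int_0^t\bar\zeta(s)\,ds+O(1) \tag{20}$$

in every norm $\|\cdot\|_p$. The mobility with respect to the total force is exactly $1/(N\gamma)$, and the diffusion constant is exactly $D_{\rm eff}/N$. This holds for every spring and every $N\ge1$, including at unstable masses.

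## 6. Summary and conclusion

We have extended the GLE of a tracer in an active environment from harmonic to general convex springs, with an optimal error bound and no small parameter other than $1/N$. The kernel is always positive and decreasing with weight $\gamma$, and these are the only constraints that survive approximation. Negative friction and an oscillatory instability are possible for every spring except the harmonic one.

Our treatment is one-dimensional and requires independent environmental particles. We have not determined the state into which the instability saturates, although Appendix A.2 shows that the velocity moments stay bounded. We have also not decided whether active Ornstein–Uhlenbeck particles can produce negative friction with a convex spring, or whether RTPs can do so with a plain quartic spring outside the range (14).

## Appendix A. Proof of Result 1

We write $\lesssim$ for an inequality up to a constant independent of $N$ and $t$. Let $e_-(t)=e^{-\lambda_-t}$ and $\psi=\Omega+f$.

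### A.1 Basic estimates

The process $\xi(t)=\int_{-\infty}^te_-(t-s)\zeta(s)\,ds$ has all moments. By (2) and (3),

$$\frac d{dt}|\rho-\xi|\le-\lambda_-|\rho-\xi|+2\lambda_+|\xi|,$$

so $\rho$ has all moments too.

For independent, identically distributed, centred variables, the Marcinkiewicz–Zygmund inequality gives $\|\bar Y\|_p\lesssim N^{-1/2}\|Y\|_p$ for $p\ge2$. Hence

$$\|\Omega(t)\|_p\lesssim N^{-1/2},\qquad \|\Delta(t,s)\|_p+\|\bar S(t,s)-R(t-s)\|_p\lesssim N^{-1/2}e_-(t-s). \tag{A1}$$

The bracket in (4) also equals $\kappa_i\delta_i$ for some $\kappa_i(t)\in[\lambda_-,\lambda_+]$. It follows that

$$|\delta_i|\le w\equiv e_-*|v|,\qquad |Q|\lesssim w^2+e_-*w^2. \tag{A2}$$

The function $\hat\Gamma$ is analytic and bounded in $\mathrm{Re}\,s\ge-\lambda_-/2$. In this half-plane $\Phi$ has finitely many zeros, and $\hat G(s)-1/[m(s+\lambda_-)]=O(|s|^{-2})$. If $m$ is stable, shifting the inversion contour gives

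$$|G(t)|\le c_0e^{-\mu t}\qquad\text{for some }\mu>0. \tag{A3}$$

Suppose that we know, on the time range in question,

$$\|v(t)\|_{2p}\lesssim N^{-1/2}. \tag{A4}$$

Then (A1), (A2) and Hölder's inequality give $\|E\|_p\lesssim1/N$. By (7), $\|v-V\|_p\lesssim1/N$, since $G$ is integrable on that range.

For the position, $\Gamma=-\gamma R'$ and $R(0)=1$ imply $\gamma X=\int_0^t\psi\,ds-mV+\gamma R*V$. We subtract this from (19) and use (5):

$$x-X=-\frac m\gamma(v-V)+R*(v-V)+\int_0^t[\bar S(t,s)-R(t-s)]v(s)\,ds+\int_0^t\overline{S(t,s)q(s)}\,ds.$$

Each term is $O(1/N)$ in $\|\cdot\|_p$. It therefore remains to prove (A4) in each case.

### A.2 A bound for all masses

Write the bracket in (4) as $F(\delta_i)+b_i$, where $|b_i|\le2\lambda_+|\rho_i|$. The energy $H=mv^2/2+\overline{U(\delta)}$ satisfies

$$\dot H=-\gamma\overline{F(\delta)^2}-\gamma\overline{F(\delta)b}+v(\gamma\bar b+\psi).$$

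Moreover,

$$\Pi\dot\Pi=-\gamma mv^2-\gamma^2v\bar\delta+\Pi\psi\le-\frac{\gamma m}2v^2+\frac{\gamma^3}{2m}\overline{\delta^2}+\Pi\psi.$$

The function $W_1=H+m\lambda_-^2\Pi^2/(2\gamma^2)$ is comparable to $v^2+\overline{\delta^2}$. Using $|F(\delta)|\ge\lambda_-|\delta|$, $|\Omega|\le\gamma\lambda_+\overline{|\rho|}$ and Young's inequality, we find

$$\dot W_1\le-c_1W_1+c_2(\overline{\rho^2}+f^2),\qquad c_1>0.$$

For bounded $f$, all moments of $v$, $\bar\delta$ and $\Pi$ are thus bounded uniformly in $t$ and $N$.

### A.3 The three cases

*Case (i).* Equation (4) gives $m|\dot v|\le\gamma\lambda_+w+|\psi|$. Gronwall's inequality and (A1) yield (A4).

*Case (ii).* Define

$$B(t)=\int_0^te^{-\mu(t-u)}\Big[|\psi(u)|+\int_0^u|\Delta(u,s)|\,ds\Big]du.$$

By (A1), $\|B(t)\|_r\lesssim N^{-1/2}$ for every $r$. If $|v|\le\epsilon\le1$ on $[0,t]$, then (7), (A2) and (A3) give

$$|v(t)|\le c_0B(t)+\epsilon\,(J*|v|)(t). \tag{A5}$$

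Here $J$ is a fixed multiple of $|G|*(e_-+e_-*e_-)$, and is integrable. Choose any $\epsilon$ with $\epsilon\int J\le1/4$.

Let $\mathcal A$ be the event that $c_0B(t)\le\epsilon/2$ for all $t\le N^n$. Since $B(t)\le e^\mu B(\lceil t\rceil)$, Markov's inequality and a union bound give $\mathrm{Prob}(\mathcal A^c)\lesssim N^{n-r/2}$ for every $r$.

On $\mathcal A$ the speed cannot reach $\epsilon$, because (A5) would bound it by $3\epsilon/4$ at the first such time. So (A5) holds throughout on $\mathcal A$. Taking norms, with suprema over $t\le N^n$,

$$\sup_t\|v1_{\mathcal A}\|_{2p}\le c_0\sup_t\|B\|_{2p}+\tfrac14\sup_t\|v1_{\mathcal A}\|_{2p}.$$

On the complement, $\|v1_{\mathcal A^c}\|_{2p}\le\|v\|_{4p}\,\mathrm{Prob}(\mathcal A^c)^{1/(4p)}$. This is $O(N^{-1/2})$ for large $r$, by A.2. Together these bounds prove (A4).

*Case (iii).* We use a quadratic Lyapunov function, as in contraction estimates for kinetic Langevin equations [17]. Let $\lambda_g=\sqrt{\lambda_-\lambda_+}$ and

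$$W=\frac{\overline{\delta^2}}2+\frac{\Pi^2}{2\gamma^2}+\frac{mv^2}{\gamma\lambda_g}.$$

From (4),

$$\dot W=-\overline{\Big[\kappa\delta^2+2\Big(1-\frac\kappa{\lambda_g}\Big)v\delta+\frac m\gamma v^2\Big]}+\psi\Big(\frac\Pi{\gamma^2}+\frac{2v}{\gamma\lambda_g}\Big).$$

The maximum of $(1-\kappa/\lambda_g)^2/\kappa$ on $[\lambda_-,\lambda_+]$ is attained at both endpoints and equals $m_*/\gamma$. For $m>m_*$, the quadratic form is therefore uniformly positive definite. Hence $\dot W\le-c_1W+c_2\psi^2$ with $c_1>0$. As $W(0)=0$, this proves (A4) for all times.

To prove stability, set $\delta(t)=-\int_0^tS(t,s)G(s)\,ds$. Then $\dot\delta=-\lambda\delta-G$ and $m\dot G=\gamma\langle\lambda\delta\rangle$. The same calculation, with $\psi=0$ and expectations in place of overbars, shows that $G$ decays exponentially. The identity $\Phi\hat G=1$ then excludes zeros of $\Phi$ in $\mathrm{Re}\,s\ge0$.

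### A.4 Optimality

Take $f=0$ and $0\le s\le t\le1$. Since $\|\rho(t)-\rho(0)\|_4\lesssim t^{1/2}$,

$$\|\Omega(s)-\Omega(0)\|_4+\|\Delta(t,s)-\Delta(0,0)\|_4\lesssim N^{-1/2}t^{1/2}.$$

It follows that $v(s)=\Omega(0)s/m+O(N^{-1/2}s^{3/2})$ in $\|\cdot\|_4$, and that $\|Q\|_2\lesssim t^4/N$. Using $G(t)=1/m+O(t^2)$, we get, in $\|\cdot\|_2$,

$$v-V=-\frac{t^3}{6m^2}\Delta(0,0)\Omega(0)+O(t^{7/2}/N).$$

Finally, with variances and covariance taken in the law of $\rho$,

$$N^2\langle\Delta(0,0)^2\Omega(0)^2\rangle\to\mathrm{Var}(U'')\,\mathrm{Var}(U')+2\,\mathrm{Cov}(U'',U')^2.$$

This is positive unless $U''(\rho)$ is almost surely constant. For a small fixed $t$, the error is then of order exactly $1/N$.

## Appendix B. Kernels of run-and-tumble particles

Let $\ell$ be a smooth positive function with period $\tau$. Denote by $\Gamma_\ell$ the kernel (6) for the stationary rate $\lambda(t)=\ell(\theta+t)$, with $\theta$ uniform on $[0,\tau)$. We show first that RTPs approximate each $\Gamma_\ell$, and then that these kernels are dense in $\mathcal K$.

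### B.1 Realizing a periodic rate

Shift $\ell$ so that $\ell'(0)=0$, and let $\Theta$ be a multiple of $\tau$. For $0\le\theta\le\Theta$, define

$$u(\theta)=v_0\exp\Big(-\int_0^\theta\ell\Big),\qquad r(\theta)=\int_0^\theta u,\qquad F(r(\theta))=v_0-u(\theta).$$

Then $F'(r(\theta))=\ell(\theta)$, and $F''(r(\theta))=\ell'(\theta)/u(\theta)$ vanishes at both ends. Continue $F$ linearly beyond $r(\Theta)$ and extend it as an odd function. This spring satisfies (2), with $\lambda_-=\min\ell$ and $\lambda_+=\max\ell$.

Since $dr/d\theta=v_0-F(r)$, a right-moving RTP is at $r(\theta)$ a time $\theta$ after crossing the origin. Its rate $\lambda$ is then $\ell(\theta)$. The same holds for a left-moving RTP by symmetry.

We always have $|\rho|\le v_0/\lambda_-$, and a particle heading for the origin has speed at least $v_0$. A run lasting longer than $1/\lambda_-$ therefore ends on the side towards which it points.

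Consider the run in progress at time $0$. Its age $t_a$ is exponential with rate $\alpha/2$ and is independent of the earlier runs. The preceding run lasted longer than $1/\lambda_-$ with probability $e^{-\alpha/(2\lambda_-)}$. In that case the present run is due to cross the origin a time $t_c\le1/\lambda_-$ after it began, and $t_c$ is determined by the earlier runs.

Fix $t$, and let $\alpha\to0$ with $\alpha\Theta\to\infty$. With probability tending to one, $\theta=t_a-t_c$ lies in $[0,\Theta-t]$ and there is no tumble in $[0,t]$. Then $\lambda(s)=\ell(\theta+s)$ on $[0,t]$. The law of $\theta$ modulo $\tau$ tends to the uniform law, because $t_a$ is exponential with vanishing rate and is independent of $t_c$.

Hence $\Gamma(t)\to\Gamma_\ell(t)$. The exponential bound in (9) does not depend on $\alpha$ or $\Theta$, so the convergence also holds in $L^1$.

### B.2 Periodic rates are dense

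Cut the graph of $\Gamma_0\in\mathcal K$ into thin horizontal slices of equal height, keep finitely many, and renormalize. This approximates $\Gamma_0$ in $L^1$ by a function of the form

$$\Gamma_1=\frac\gamma\tau\sum_{j=1}^n1_{(0,\tau_j)},\qquad \tau=\sum_{j=1}^n\tau_j.$$

Place marks on the time axis with successive gaps $\tau_1,\dots,\tau_n$, repeated periodically. Let $\ell_\epsilon$ equal $\epsilon$ plus a smooth bump of width $\epsilon$ and area $1/\epsilon$ at each mark.

As $\epsilon\to0$, the corresponding response $R_\epsilon(t)$ tends to the probability that a uniformly placed interval of length $t$ contains no mark:

$$R_\epsilon(t)\to\frac1\tau\sum_j\max(\tau_j-t,0).$$

Each $R_\epsilon$ is convex by (9), so the derivatives converge wherever the limit is differentiable. Thus $\Gamma_{\ell_\epsilon}\to\Gamma_1$ almost everywhere. These functions are nonnegative and have the same integral, so Scheffé's lemma gives convergence in $L^1$. Together with B.1, this proves Result 2.

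## Appendix C. Proof of Result 3

First take $D_r=0$ and $\zeta=A\nu\cos\theta$, with $\theta=\nu t+\varphi$ and $\varphi$ uniform. By uniqueness, the stationary solution of (3) is a periodic function of $\theta$.

Write $\rho=A\sin\theta+\beta$, so that $\dot\beta=-F(A\sin\theta+\beta)$. The sign of $F$ implies $|\beta|\le A$. Therefore $\beta$ varies by $O(1/\nu)$ over a period, during which $F$ averages to zero. Since $F'\ge\lambda_-$, we have $\beta=\beta_0+O(1/\nu)$, where $\beta_0$ is the unique solution of

$$\int_0^{2\pi}F(\beta_0+A\sin\theta)\,d\theta=0.$$

Consequently,

$$\lambda(t)=\Lambda(\theta)+O(1/\nu),\qquad \Lambda(\theta)=F'(\beta_0+A\sin\theta)=\sum_{j\in\mathbb Z}\Lambda_je^{ij\theta}. \tag{C1}$$

We claim that $\Lambda$ is not constant when $A$ is large. Choose $\chi<1$ so close to one that

$$\lambda_-\int_0^{2\pi}(\chi+\sin\theta)_+\,d\theta>\lambda_+\int_0^{2\pi}(\chi+\sin\theta)_-\,d\theta,$$

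where the subscripts on the brackets denote positive and negative parts. By (2), this forces $|\beta_0|\le\chi A$. The argument of $F'$ in (C1) then covers $[-(1-\chi)A,(1-\chi)A]$. As $F'$ is not constant, we can fix $A$ and $n\ge1$ with $\Lambda_n\ne0$.

By (C1), $\int_0^t\lambda=\Lambda_0t+O((1+t)/\nu)$. Both $\int_0^t\lambda$ and $\Lambda_0t$ are at least $\lambda_-t$, so

$$h(t)=e^{-\Lambda_0t}\sum_j|\Lambda_j|^2\cos(j\nu t)+O\big((1+t)e^{-\lambda_-t}/\nu\big).$$

Inserting this in (10) gives, uniformly in $\omega>0$,

$$\frac\omega\gamma\,\mathrm{Re}\,\tilde\Gamma(\omega)=\sum_j|\Lambda_j|^2\frac{\omega-j\nu}{\Lambda_0^2+(\omega-j\nu)^2}+O(1/\nu). \tag{C2}$$

At $\omega=n\nu-\Lambda_0$, the term $j=n$ equals $-|\Lambda_n|^2/(2\Lambda_0)$. The other terms sum to $O(1/\nu)$. The friction is thus negative for large $\nu$.

Now fix such a $\nu$, and add to the angle $\sqrt{2D_r}$ times a two-sided Brownian motion. By contraction, the change in $\rho(t)$ is at most $\int_{-\infty}^te^{-\lambda_-(t-s)}|\delta\zeta(s)|\,ds$, where $\delta\zeta$ is the change in the noise. This tends to zero as $D_r\to0$. By dominated convergence, $\Gamma$ converges in $L^1$, and the friction stays negative for small $D_r>0$.

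For RTPs, take $\ell(t)=\Lambda_0(1+\epsilon\cos\nu t)$ with any $0<\epsilon<1$. The derivation of (C2) applies to $\Gamma_\ell$, whose friction is therefore negative at $\omega=\nu-\Lambda_0$ for large $\nu$. Appendix B.1 transfers this to an RTP with a spring for which $\lambda_+/\lambda_-=(1+\epsilon)/(1-\epsilon)$.

## Appendix D. Growth of the velocity at an unstable mass

We adapt the standard passage from linear to nonlinear instability [18] to a random seed. Let $d+1$ be the largest multiplicity among the zeros of $\Phi$ with real part $\sigma$. Let $s_j=\sigma+i\omega_j$ be the zeros with this real part and multiplicity. Shifting the contour as in A.1 gives

$$G(t)=g(t)\Big[\sum_j\alpha_je^{i\omega_jt}+o(1)\Big],\qquad g(t)=(1+t)^de^{\sigma t},\qquad \alpha_j\ne0. \tag{D1}$$

Put $a(t)=g(t)/\sqrt N$. We use $|G|\lesssim g$ and $g(t-u)\le g(t)e^{-\sigma u}$ for $0\le u\le t$.

*The nonlinear correction.* By (A1), the variable

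$$Y=\sqrt N\int_0^\infty e^{-\sigma u}\Big[|\Omega(u)|+\int_0^u|\Delta(u,s)|\,ds\Big]du$$

has a mean bounded uniformly in $N$. Choose $Y_0$ so that $Y\le Y_0$ with probability at least $1-\eta/3$. On this event, $|V(t)|\le\frac12La(t)$ for all $t$, with a constant $L$ depending on $Y_0$.

Suppose that $|v|\le La$ on $[0,t]$. By (A2), $|Q(u)|\lesssim L^2a(u)^2$, and $\int_0^tg(t-u)g(u)^2\,du\lesssim g(t)^2$. The term containing $\Delta$ contributes at most a constant times $LY_0a(t)^2$ to $G*E$. Hence

$$|v(t)-V(t)|\le L'a(t)^2, \tag{D2}$$

with $L'$ independent of $N$. By continuity, the assumption $|v|\le La$ and the bound (D2) persist as long as $a(t)<L/(2L')$.

*The linear growth.* By (D1) and dominated convergence,

$$\frac{V(t)}{a(t)}=\sum_j\alpha_jZ_je^{i\omega_jt}+o(1),\qquad Z_j=\sqrt N\int_0^\infty e^{-s_ju}\Omega(u)\,du.$$

The remainder tends to zero in $\|\cdot\|_2$ as $t\to\infty$, uniformly in $N$.

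The variable $Z_1$ is a normalized sum of independent centred variables, with

$$\langle|Z_1|^2\rangle=\int\frac{\tilde C(\omega)\,d\omega}{2\pi|s_1+i\omega|^2}.$$

This is positive, since $C(0)=0$ would force $\rho=0$ and hence $\zeta=0$. By the central limit theorem, there is a $z_0>0$ such that $|Z_1|\ge z_0$ with probability at least $1-\eta/3$ for large $N$.

The $\omega_j$ are distinct. On every window of a sufficiently large fixed length $t_w$, the root mean square of the trigonometric sum is therefore at least $|\alpha_1Z_1|/\sqrt2$.

*Conclusion.* Let $b=|\alpha_1|z_0/2$, fix $0<\epsilon<\min(1,b/(2L'),L/(2L'))$, and define $t_1$ by $a(t_1)=\epsilon$. Then $t_1\le(\ln N)/(2\sigma)$, and $t_1\to\infty$ as $N\to\infty$.

For large $N$, Markov's inequality bounds the root mean square of the remainder on $[t_1-t_w,t_1]$ by $(\sqrt2-1)b$, with probability at least $1-\eta/3$. With total probability at least $1-\eta$, this window thus contains a time at which $|V|\ge ba$. At that time, (D2) gives

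$$|v|\ge\tfrac12ba(t)\ge\tfrac12b\epsilon\,(1+t_w)^{-d}e^{-\sigma t_w}.$$

The right-hand side is positive and independent of $N$, which completes the proof of Result 4.
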